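\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\deff}{\coloneqq}
\newcommand{\mb}{\mathbf}
\newcommand{\mcal}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
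\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bulk deformations of OP ensembles]{Bulk deformations of OP ensembles: general symbols, local hypotheses and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orthogonal polynomial ensembles whose weight is multiplied by a symbol varying on the microscopic scale near a bulk point. For Fermi-type symbols and one-cut regular polynomial potentials, Candido, Alves, Chouteau, Santos and Silva found the limiting kernel with error $\Boh(n^{-1+\varepsilon})$. We show that Sine kernel universality of the undeformed ensemble alone implies convergence of the deformed kernel, uniformly over a class of measurable symbols that need not tend to $1$ at infinity, and we characterize the sequences of symbols with a given limit. For localized symbols and continuous potentials that are smooth near the bulk point, with no global condition on the equilibrium measure, we compute the term of order $n^{-1}$ with error $\Boh(n^{-2})$. The resulting rate $n^{-1}$ is optimal. We also expand the recurrence coefficients in this generality, which extends and corrects the known formula.
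\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Orthogonal polynomials (OPs) reduce the study of many random particle systems to that of a single kernel, and scaling limits of this kernel are often described by integrable equations. This paper asks how much information on a weight is needed to find such a limit after the weight has been modified on a microscopic scale.

Given a weight $\omega_n\geq 0$ on $\R$ with finite moments, the associated OP ensemble is the probability measure on $\R^n$ proportional to
\[
\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^n\omega_n(x_j)\,\dd x_1\cdots\dd x_n .
\]
Let $p_j=h_jP_j$ be the orthonormal polynomials for $\omega_n$, with $P_j$ monic and $h_j>0$, and put $\psi_j\deff p_j\sqrt{\omega_n}$. The ensemble is determinantal. Its correlation kernel $\msf K_n$ and the recurrence coefficients $\gamma_n>0$, $\beta_n\in\R$ are given by
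\[
\msf K_n(x,y)\deff\sum_{j=0}^{n-1}\psi_j(x)\psi_j(y),\qquad xP_n=P_{n+1}+\beta_nP_n+\gamma_n^2P_{n-1}.
\]
Following \cite{CACSS}, we call this the \emph{ground} ensemble.

Suppose that the origin is a bulk point, near which the mean spacing is $\pi/c_n$. A \emph{symbol} is a function $\lambda\geq0$ of the local variable $\zeta=c_nx$, and the deformed weight is
\begin{equation}\label{eq:weight}
\lambda(c_nx)\,\omega_n(x).
\end{equation}
We write $p_j(\cdot\mid\lambda)$, $h_j(\lambda)$, $\msf K_n(\cdot,\cdot\mid\lambda)$, $\gamma_n(\lambda)$ and $\beta_n(\lambda)$ for the quantities attached to \eqref{eq:weight}. When $\lambda\leq1$, the deformed ensemble is a conditional thinning of the ground ensemble in the sense of Claeys and Glesner \cite{ClaeysGlesner}.

Candido, Alves, Chouteau, Santos and Silva \cite{CACSS} studied $\omega_n=\ee^{-nV}$, with $V$ a one-cut regular polynomial, multiplied by the Fermi-type factor
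\begin{equation}\label{eq:fermi}
\sigma_n(x)=\frac1{1+\ee^{-\msf s-n^2Q(x)}},\qquad Q(x)=\msf t x^2+\Boh(x^3)\ \text{ as }x\to0,\quad \msf t>0,
\end{equation}
where $Q$ is analytic, and positive away from the origin. By a Riemann-Hilbert analysis they proved that the rescaled kernel converges, with error $\Boh(n^{-1+\varepsilon})$, to a kernel built from a solution of a nonlocal equation of Claeys and Tarricone \cite{ClaeysTarricone}. They also found oscillatory terms of order $n^{-1}$ in the recurrence coefficients. Counterparts at a soft edge and at a hard edge, again for one-cut regular potentials, are in \cite{GhosalSilva} and \cite{MSZ}. For more general ensembles and symbols, Claeys and Silva \cite{ClaeysSilva} proved weak convergence of the deformed point processes, by a method that bypasses the kernels.

We show that the bulk results need neither the special form of the symbol, nor analyticity, nor any global property of the equilibrium measure. We also determine the exact rate of convergence.

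\subsection{Statement of results}\hfill

Set $x=\zeta/c_n$ and $y=\xi/c_n$. It is convenient to remove the symbol from the deformed kernel, and to work with
\begin{equation}\label{eq:Ln}
\msf L_n(\zeta,\xi\mid\lambda)\deff\frac{\sqrt{\omega_n(x)\omega_n(y)}}{c_n}\sum_{j=0}^{n-1}p_j(x\mid\lambda)p_j(y\mid\lambda).
\end{equation}
The correlation kernel is then $c_n^{-1}\msf K_n(x,y\mid\lambda)=\sqrt{\lambda(\zeta)\lambda(\xi)}\,\msf L_n(\zeta,\xi\mid\lambda)$. We use two sets of hypotheses on the ground ensemble. The first is enough for limits, and the second gives rates.

\begin{assumption}[Sine kernel universality]\label{as:sine}
We have $c_n\to\infty$ and, uniformly on compacts of $\R^2$,
\[
\msf S_n(\zeta,\xi)\deff\frac1{c_n}\msf K_n\Big(\frac\zeta{c_n},\frac\xi{c_n}\Big)\longrightarrow\msf S_\infty(\zeta,\xi)\deff\frac{\sin(\zeta-\xi)}{\pi(\zeta-\xi)}.
\]
\end{assumption}

\begin{assumption}[Locally smooth potential]\label{as:V}
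We have $\omega_n=\ee^{-nV}$, where $V:\R\to\R$ is continuous, $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$, and $V$ is $C^\infty$ near $0$. Near $0$ the equilibrium measure $\mu_V$ has a continuous density $\phi_V$, and $\phi_V(0)>0$. The scale is any sequence with $c_n=\pi\msf K_n(0,0)+\Boh(1)$.
\end{assumption}

Assumption~\ref{as:sine} is known for large classes of fixed and varying weights, see \cite{DKMVZ,LevinLubinsky,Lubinsky,McLaughlinMiller}. Assumption~\ref{as:V} allows any number of cuts, even infinitely many, and singular points of any type away from the origin.

By the \emph{one-cut regular case} we mean the following special instance, which contains the setting of \cite{CACSS}. The potential is real analytic, $\supp\mu_V=[a,b]$ with $a<0<b$, the function $\phi_V(x)/\sqrt{(b-x)(x-a)}$ is positive on $[a,b]$, the Euler-Lagrange inequality is strict outside $[a,b]$, and $c_n=\pi n\phi_V(0)$. In this case we put
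\[
\kappa\deff\pi\mu_V([0,b]),\qquad\vartheta(x)\deff\arccos\frac{2x-a-b}{b-a}.
\]

\begin{definition}\label{def:symbols}
Fix $M\geq1$. A measurable $\lambda:\R\to[0,\infty)$ is \emph{admissible}, written $\lambda\in\mcal A_M$, if
\[
\int_{-M}^M\lambda(\zeta)\,\dd\zeta\leq2M^2\qquad\text{and}\qquad M^{-1}\leq\lambda(\zeta)\leq M\quad\text{for }|\zeta|>M.
\]
It is \emph{localized}, written $\lambda\in\mcal A_M^0$, if in addition $|1-\lambda(\zeta)|\leq M|\zeta|^{-5}$ for $|\zeta|>M$.
\end{definition}

Thus a symbol may jump, vanish on intervals and have integrable singularities. An admissible symbol need not have limits at $\pm\infty$.

Let $\mcal H_\infty$ be the Paley-Wiener space of functions in $L^2(\R)$ with Fourier transform supported in $[-1,1]$. For admissible $\lambda$, the norm of $L^2(\lambda\,\dd\zeta)$ is equivalent on $\mcal H_\infty$ to the usual one (Lemma~\ref{lem:coercive}). We denote by $\msf L_\infty(\zeta,\xi\mid\lambda)$ the reproducing kernel of $\mcal H_\infty$ for this norm.

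\begin{theorem}[Universality of the deformed kernel]\label{thm:universality}
Suppose that Assumption~\ref{as:sine} holds.
\begin{enumerate}[\rm(i)]
\item We have $\msf L_n(\zeta,\xi\mid\lambda)-\msf L_\infty(\zeta,\xi\mid\lambda)\to0$, uniformly for $\lambda\in\mcal A_M$ and $\zeta,\xi$ in compacts of $\R$.
\item Let $\lambda_n,\lambda\in\mcal A_M$. Then $\msf L_n(\cdot,\cdot\mid\lambda_n)\to\msf L_\infty(\cdot,\cdot\mid\lambda)$ uniformly on compacts if and only if the Fourier transforms satisfy $\wh\lambda_n\to\wh\lambda$ as distributions on $(-2,2)$.
\end{enumerate}
\end{theorem}

The convergence in Assumption~\ref{as:sine} is also necessary for (i), being its case $\lambda\equiv1$. The theorem covers symbols for which $1-\lambda$ is not integrable, such as periodic ones and steps. A step is a jump of the weight, a situation analyzed for Jacobi-type weights in \cite{FMS}.

For a localized symbol we write $w\deff1-\lambda$ and define
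\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi(\zeta)=\Phi(\zeta\mid\lambda)\deff\ee^{\ii\zeta}+\int\msf L_\infty(\zeta,\xi\mid\lambda)w(\xi)\ee^{\ii\xi}\,\dd\xi,\\
\msf p\deff\frac1{2\pi}\int\ee^{-\ii\xi}w(\xi)\Phi(\xi)\,\dd\xi\in\R,\qquad
\msf q\deff\frac1{2\pi}\int\ee^{\ii\xi}w(\xi)\Phi(\xi)\,\dd\xi\in\C.
\end{gathered}
\end{equation}
Proposition~\ref{prop:Phi} shows that
\begin{equation}\label{eq:CDinfty}
\msf L_\infty(\zeta,\xi\mid\lambda)=\frac{\Phi(\zeta)\overline{\Phi(\xi)}-\overline{\Phi(\zeta)}\Phi(\xi)}{2\pi\ii(\zeta-\xi)},
\end{equation}
and that under dilations of the symbol $\Phi$ solves the nonlocal equation of \cite{ClaeysTarricone}, in a form that requires no smoothness of $\lambda$.

\begin{theorem}[The first correction to the kernel]\label{thm:rate}
Suppose that Assumption~\ref{as:V} holds. Then Assumption~\ref{as:sine} holds and $c_n/n\to\pi\phi_V(0)$. There are bounded sequences $\msf d_n,\tau_n\in\R$ and $\msf z_n\in\C$, independent of the symbol, such that
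\begin{multline}\label{eq:rate}
\msf L_n(\zeta,\xi\mid\lambda)=\msf L_\infty(\zeta,\xi\mid\lambda)\\
+\frac1{\pi c_n}\re\Big[\big(\msf d_n+\tau_n(\zeta+\xi)\big)\Phi(\zeta)\overline{\Phi(\xi)}+\big(\msf z_n+2\ii\tau_n\overline{\msf q}\big)\Phi(\zeta)\Phi(\xi)\Big]+\Boh(n^{-2}),
\end{multline}
uniformly for $\lambda\in\mcal A_M^0$ and $\zeta,\xi$ in compacts of $\R$. In the one-cut regular case one may take
\begin{equation}\label{eq:onecutconst}
\msf d_n=0,\qquad\tau_n=\frac{\phi_V'(0)}{2\phi_V(0)},\qquad\msf z_n=\frac{b-a}{4ab}\,\ee^{-2\ii n\kappa}.
\end{equation}
\end{theorem}

To this order, then, the potential enters only through three numbers. For $\lambda\equiv1$ and $\zeta=\xi=0$, formulas \eqref{eq:rate}--\eqref{eq:onecutconst} reduce to the oscillatory correction to the density obtained by Ercolani and McLaughlin \cite{ErcolaniMcLaughlin}.

We turn to the recurrence coefficients. For $j,k\in\{n-1,n\}$ set
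\[
\alpha_j\deff\psi_j(0)-\ii\psi_j\Big(\frac\pi{2c_n}\Big),\qquad
\msf W_{j,k}\deff\pi\re\big(\msf q\,\alpha_j\alpha_k+\msf p\,\overline{\alpha_j}\alpha_k\big).
\]
The numbers $\alpha_j$ depend only on the ground ensemble, and $\msf p,\msf q$ only on the symbol.

\begin{theorem}[The recurrence coefficients]\label{thm:recurrence}
Under Assumption~\ref{as:V}, uniformly for $\lambda\in\mcal A_M^0$,
\begin{equation}\label{eq:recurrence}
\begin{aligned}
\gamma_n(\lambda)^2&=\gamma_n^2+\frac{\gamma_n^2}{c_n}\big(\msf W_{n-1,n-1}-\msf W_{n,n}\big)+\Boh(n^{-2}),\\
\beta_n(\lambda)&=\beta_n+\frac1{c_n}\big(2\gamma_n\msf W_{n,n-1}+\beta_n\msf W_{n,n}\big)+\Boh(n^{-2}).
\end{aligned}
\end{equation}
If only Assumption~\ref{as:sine} holds, and $\gamma_n,\beta_n,\alpha_n,\alpha_{n-1}$ are bounded, then \eqref{eq:recurrence} holds with errors $o(c_n^{-1})$. In the one-cut regular case the terms with $\msf p$ cancel, and
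\begin{equation}\label{eq:recurrenceonecut}
\begin{aligned}
\gamma_n(\lambda)^2&=\gamma_n^2-\frac{b-a}{2c_n}\re\big(\msf q\,\ee^{-2\ii n\kappa}\big)+\Boh(n^{-2}),\\
\beta_n(\lambda)&=\beta_n-\frac2{c_n}\re\big(\msf q\,\ee^{-2\ii n\kappa-\ii\vartheta(0)}\big)+\Boh(n^{-2}).
\end{aligned}
\end{equation}
\end{theorem}

This explains the oscillations found in \cite{CACSS}: they are those of the ground polynomials at the point of deformation.

Since our estimates are uniform in the symbol, they apply to symbols that depend on $n$. For the factor \eqref{eq:fermi} put
\[
\lambda_n(\zeta)\deff\sigma_n\Big(\frac\zeta{c_n}\Big),\qquad\msf T\deff\frac{c_n}{n\sqrt{\msf t}},\qquad\lambda_\infty(\zeta)\deff\frac1{1+\ee^{-\msf s-\zeta^2/\msf T^2}},
\]
and $\msf K_\infty(\zeta,\xi)\deff\sqrt{\lambda_\infty(\zeta)\lambda_\infty(\xi)}\,\msf L_\infty(\zeta,\xi\mid\lambda_\infty)$. The parameter $\msf T$ tends to $\pi\phi_V(0)/\sqrt{\msf t}$, and equals this value in the one-cut regular case.

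\begin{corollary}[Fermi-type symbols]\label{cor:fermi}
Suppose that Assumption~\ref{as:V} holds and fix $\msf s\in\R$. Let $Q$ in \eqref{eq:fermi} be continuous, positive on $\R\setminus\{0\}$ and $C^4$ near $0$. Then
\begin{equation}\label{eq:fermirate}
\frac1{c_n}\msf K_n\Big(\frac\zeta{c_n},\frac\xi{c_n}\,\Big|\,\lambda_n\Big)=\msf K_\infty(\zeta,\xi)+\Boh(n^{-1})
\end{equation}
uniformly on compacts, and \eqref{eq:recurrence} holds for $\gamma_n(\lambda_n),\beta_n(\lambda_n)$ with $\msf p,\msf q$ computed from $\lambda_\infty$. In the one-cut regular case so does \eqref{eq:recurrenceonecut}, and
\begin{equation}\label{eq:sharp}
\frac1{c_n}\msf K_n(0,0\mid\lambda_n)=\msf K_\infty(0,0)+\frac{b-a}{4\pi ab}\,\frac{\Phi(0\mid\lambda_\infty)^2}{1+\ee^{-\msf s}}\,\frac{\cos(2n\kappa)}{c_n}+\Boh(n^{-2}),
\end{equation}
where $\Phi(0\mid\lambda_\infty)$ is real and nonzero. In this case, therefore, the error in \eqref{eq:fermirate} is not $o(n^{-1})$ for any choice of $V$, $Q$ and $\msf s$.
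\end{corollary}

Even under the hypotheses of \cite[Theorems 1.1 and 1.2]{CACSS}, the corollary removes the factor $n^\varepsilon$ from both error terms. It also corrects one of the formulas.

\begin{remark}\label{rem:correction}
The quantity $\msf Q$ of \cite{CACSS} satisfies $\msf T\msf Q=-\msf q\in\R$, see Section~\ref{sec:fermi}. Hence \eqref{eq:recurrenceonecut} agrees with their expansion of $\gamma_n^2$, and it gives
\[
\beta_n(\lambda_n)=\beta_n-\frac1n\frac{\msf T}{\pi\phi_V(0)}\frac{2\msf Q}{b-a}\Big[(a+b)\cos(2n\kappa)+2\sqrt{-ab}\,\sin(2n\kappa)\Big]+\Boh(n^{-2}).
\]
Theorem~1.2 in the arXiv version of \cite{CACSS} has the same oscillatory term, but also the term
\[
\frac{a+b}{2\pi n\sqrt{-ab\,\msf t}}\int_\R\log\big(1+\ee^{-\msf s-x^2}\big)\,\dd x,
\]
which should be deleted. The discrepancy appears to come from the coefficient $\mb G_2$ in Section~4.2 there, where the summand containing $\msf h_1$ and $\mb M_1$ lacks a right factor $\boldsymbol\sigma_3$. Restoring it changes $\beta_n$ by $-2\msf h_1$, which to leading order has the same modulus as the extra term.
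\end{remark}

The proofs use no Riemann-Hilbert problem for the deformed weight. We regard the deformation as a change of norm on a fixed space of weighted polynomials. The resolvent formula behind this is known, and so is its use for passing to limits under trace class conditions \cite{Bufetov,ClaeysGlesner}. The commutator identities are those of Its, Izergin, Korepin and Slavnov \cite{IIKS}. What allows general symbols here is that local convergence of projection kernels to a projection kernel implies convergence in $L^2(\R)$, together with a lower bound that is uniform in the symbol.

For the rates we need strong asymptotics of the ground OPs under Assumption~\ref{as:V}. We obtain them from a localized version of the ladder relations of Bonan and Clark \cite{BonanClark} and of Chen and Ismail \cite{ChenIsmail}, followed by a classical adiabatic iteration \cite{Berry}. Bulk universality itself under local smoothness hypotheses is due to Pastur and Shcherbina \cite{PasturShcherbina}, who also exploit the reproducing property of $\msf K_n$; see also \cite{LevinLubinsky}.

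\subsection{Structure of the paper}\hfill

Section~\ref{sec:model} treats the model problem, which is the change of norm on a space whose kernel is close to the Sine kernel. Section~\ref{sec:ground} contains the asymptotic analysis of the ground OPs and does not involve the symbol. The two are combined in Section~\ref{sec:consequences}, where the main results are proved. Appendix~\ref{app:hilbert} estimates an oscillatory singular integral.

\subsection{About the notation}\hfill

Integrals without limits are over $\R$. The symbols $\jb{\cdot,\cdot}$ and $\|\cdot\|$ refer to real $L^2(\R)$, and operators and bilinear forms are extended to complex functions by linearity. We put $\jb\zeta\deff1+|\zeta|$ and $e(\zeta)\deff\ee^{\ii\zeta}$. A kernel is identified with its integral operator, and $w$ and $\zeta$ with multiplication operators. For instance, $\msf Lw\msf S$ has kernel $\int\msf L(\zeta,\eta)w(\eta)\msf S(\eta,\xi)\dd\eta$. The constants $C,c>0$ may change from line to line, and they depend on the symbol only through $M$.

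For column vectors we write $\det(\mb u,\mb v)\deff u_1v_2-u_2v_1$. We also set
\[
\mb J\deff\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\text{so that}\qquad\det(\mb J\mb u,\mb v)=\mb u^T\mb v.
\]
For functions on an interval, $f_n=\Boh_\infty(n^{-k})$ means that $f_n$ and each of its derivatives is uniformly $\Boh(n^{-k})$.

\section{The model problem}\label{sec:model}

Throughout this section, $\msf S_n$ is the reproducing kernel of a closed subspace $\mcal H_n\subset L^2(\R)$, and $\msf S_n\to\msf S_\infty$ uniformly on compacts. We have two examples in mind. One is the span of $\psi_0(\cdot/c_n),\dots,\psi_{n-1}(\cdot/c_n)$ under Assumption~\ref{as:sine}. The other is the constant sequence $\mcal H_n=\mcal H_\infty$, which shows that all bounds below also hold for $n=\infty$.

\subsection{Introduction of the model problem}\hfill

Put $\msf S_{n,\zeta}\deff\msf S_n(\zeta,\cdot)$. The orthogonal projection onto $\mcal H_n$ is given by $\Pi_nu(\zeta)=\jb{u,\msf S_{n,\zeta}}$, and $\|\msf S_{n,\zeta}\|^2=\msf S_n(\zeta,\zeta)$.

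\begin{lemma}\label{lem:strong}
We have $\|\msf S_{n,\zeta}-\msf S_{\infty,\zeta}\|\to0$ uniformly for $\zeta$ in compacts, and $\Pi_n\to\Pi_\infty$ strongly.
\end{lemma}

\begin{proof}
The squared norm equals $\msf S_n(\zeta,\zeta)-2\jb{\msf S_{n,\zeta},\msf S_{\infty,\zeta}}+1/\pi$. By the Cauchy-Schwarz inequality, the region $|\xi|>R$ contributes $\Boh(R^{-1/2})$ to the inner product, uniformly for large $n$. On $[-R,R]$ the integrand converges uniformly. So the inner product tends to $\|\msf S_{\infty,\zeta}\|^2=1/\pi$, which proves the first claim. For compactly supported $u$ it follows that $\Pi_nu=\int u(\zeta)\msf S_{n,\zeta}\,\dd\zeta\to\Pi_\infty u$, and such $u$ are dense.
\end{proof}

To have compactness we enlarge the class of symbols. Let $\overline{\mcal A}_M$ be the set of positive measures $\Lambda$ with $\Lambda([-M,M])\leq2M^2$ that have a density with values in $[M^{-1},M]$ outside $[-M,M]$. By Helly's theorem this set is sequentially compact for vague convergence. For $\Lambda\in\overline{\mcal A}_M$ define a self-adjoint operator $\mcal T_n(\Lambda)$, which commutes with $\Pi_n$, by
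\[
\jb{\mcal T_n(\Lambda)u,v}\deff\int(\Pi_nu)(\Pi_nv)\,\dd\Lambda+\jb{(1-\Pi_n)u,v}.
\]

\begin{lemma}\label{lem:coercive}
There are $C$ and $n_0$ such that $C^{-1}\leq\mcal T_n(\Lambda)\leq C$ for all $n\geq n_0$ and $\Lambda\in\overline{\mcal A}_M$.
\end{lemma}

\begin{proof}
For $u\in\mcal H_n$ we have $u(\zeta)^2\leq\msf S_n(\zeta,\zeta)\|u\|^2\leq C\|u\|^2$ on $[-M,M]$, which gives the upper bound. If the lower bound fails, then along a subsequence there are $u_n\in\mcal H_n$ with $\|u_n\|=1$ and $\int_{|\zeta|>M}u_n^2\to0$. We may assume that $u_n$ converges weakly to some $u$. By Lemma~\ref{lem:strong}, $u_n(\zeta)=\jb{u_n,\msf S_{n,\zeta}}\to\Pi_\infty u(\zeta)$, pointwise and boundedly on compacts. The entire function $\Pi_\infty u$ thus vanishes for real $|\zeta|>M$, and so identically. But then $\int_{-M}^Mu_n^2\to0$ as well, contradicting $\|u_n\|=1$.
\end{proof}

The model problem is to find the reproducing kernel of $\mcal H_n$ for the norm of $L^2(\Lambda)$. By Lemma~\ref{lem:coercive}, its solution for $n\geq n_0$ is
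\begin{equation}\label{eq:LT}
\msf L_n(\zeta,\xi\mid\Lambda)=\jb{\mcal T_n(\Lambda)^{-1}\msf S_{n,\zeta},\msf S_{n,\xi}}.
\end{equation}
For an OP ensemble and $\dd\Lambda=\lambda\,\dd\zeta$ this is the kernel \eqref{eq:Ln}, because \eqref{eq:Ln} is a sum over an orthonormal basis for that norm. From \eqref{eq:LT} we get
\begin{equation}\label{eq:Lbound}
\|\msf L_n(\zeta,\cdot\mid\Lambda)\|^2\leq C\,\msf S_n(\zeta,\zeta),\qquad\msf L_n(\zeta,\xi\mid\Lambda)^2\leq C\,\msf S_n(\zeta,\zeta)\msf S_n(\xi,\xi).
\end{equation}
For two admissible symbols, the two reproducing properties give
\begin{equation}\label{eq:twosymbols}
\msf L_n(\zeta,\xi\mid\lambda)-\msf L_n(\zeta,\xi\mid\lambda^\circ)=\int\msf L_n(\zeta,\eta\mid\lambda)\,\big(\lambda^\circ(\eta)-\lambda(\eta)\big)\,\msf L_n(\eta,\xi\mid\lambda^\circ)\,\dd\eta.
\end{equation}
Take $\lambda^\circ\equiv1$, and abbreviate $w=1-\lambda$ and $\msf L_n=\msf L_n(\cdot,\cdot\mid\lambda)$. Since the kernels are symmetric,
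\begin{equation}\label{eq:resolvent}
\msf L_n=(1+\msf L_nw)\msf S_n=\msf S_n(1+w\msf L_n).
\end{equation}
In particular, $1+\msf L_nw$ is the inverse of $1-\msf S_nw$.

\subsection{The model problem: localized symbols}\hfill

If $\lambda\in\mcal A_M^0$, then $\int\jb\zeta^3|w|\,\dd\zeta\leq C$, and $|\msf L_\infty|\leq C$ on $\R^2$ by \eqref{eq:Lbound}. So the function $\Phi=(1+\msf L_\infty w)e$ of \eqref{eq:Phi} is bounded and solves
\begin{equation}\label{eq:Phiinteq}
\Phi=e+\msf S_\infty w\Phi.
\end{equation}
It follows that $\Phi$ is smooth with bounded derivatives, and that $\Phi(\zeta)-\ee^{\ii\zeta}\to0$ as $\zeta\to\pm\infty$. The number $\msf p$ is real because $\msf L_\infty$ is real and symmetric. By \eqref{eq:twosymbols},
\begin{equation}\label{eq:lipschitz}
\text{replacing $\lambda$ by $\lambda^\circ\in\mcal A_M^0$ changes $\msf L_\infty,\Phi,\msf p,\msf q$ by $\Boh(\|\lambda-\lambda^\circ\|_{L^1})$, uniformly.}
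\end{equation}

For Schwartz functions $w$, equation \eqref{eq:nonlocal} below is \cite[Theorem~2.1]{ClaeysTarricone}. We give a direct proof that covers measurable symbols.

\begin{prop}\label{prop:Phi}
Let $\lambda$ be localized. Then \eqref{eq:CDinfty} holds, and
\begin{equation}\label{eq:Phi1}
\Phi_1\deff(1+\msf L_\infty w)(\zeta e)=\zeta\Phi+\ii\msf p\,\Phi-\ii\msf q\,\overline\Phi,\qquad\msf q=\frac1{4\pi\ii}\int w\,(\Phi^2)'\,\dd\xi.
\end{equation}
Moreover, $\Psi(\zeta,T)\deff\Phi(T\zeta\mid\lambda(\cdot/T))$ satisfies, for $T>0$,
\begin{equation}\label{eq:nonlocal}
\partial_T\Psi(\zeta,T)=\ii\zeta\Psi(\zeta,T)+\frac1{2\pi\ii T}\Big(\int w(\xi)\,\partial_\xi\big[\Psi(\xi,T)^2\big]\dd\xi\Big)\overline{\Psi(\zeta,T)}.
\end{equation}
\end{prop}

\begin{proof}
The commutator $[\zeta,\msf S_\infty]$ has kernel $\big(e(\zeta)\overline{e(\xi)}-\overline{e(\zeta)}e(\xi)\big)/(2\pi\ii)$. By \eqref{eq:resolvent} we have $[\zeta,\msf L_\infty]=(1+\msf L_\infty w)[\zeta,\msf S_\infty](1+w\msf L_\infty)$, which is \eqref{eq:CDinfty}. Next, \eqref{eq:Phiinteq} gives
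\[
(1-\msf S_\infty w)(\zeta\Phi)=\zeta e+[\zeta,\msf S_\infty]w\Phi=\zeta e-\ii\msf p\,e+\ii\msf q\,\overline e,
\]
and applying $1+\msf L_\infty w$ yields the formula for $\Phi_1$. Now differentiate \eqref{eq:Phiinteq} and integrate against $w\Phi$. The kernel $\partial_\zeta\msf S_\infty(\zeta,\xi)$ is antisymmetric, so its contribution vanishes and $\int w\Phi\Phi'=2\pi\ii\,\msf q$. This proves \eqref{eq:Phi1}.

The function $\Psi$ solves $\Psi=e^T+\msf S^Tw\Psi$, where $e^T(\zeta)=\ee^{\ii T\zeta}$ and $\msf S^T(\zeta,\xi)=T\msf S_\infty(T\zeta,T\xi)$. The data are $C^1$ in $T$, as an element of $L^2(|w|\dd\zeta)$ and as an operator on that space, and $1-\msf S^Tw$ is invertible there. So we may differentiate in $T$. Let $\msf p_T,\msf q_T$ be defined as in \eqref{eq:Phi} with $e^T,\Psi$ in place of $e,\Phi$. Since $\partial_T\msf S^T=\pi^{-1}\cos T(\zeta-\xi)$,
\[
(1-\msf S^Tw)\,\partial_T\Psi=\ii\zeta e^T+\msf p_Te^T+\msf q_T\overline{e^T}.
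\]
The rescaled form of the first identity in \eqref{eq:Phi1} now gives $\partial_T\Psi=\ii\zeta\Psi+2\msf q_T\overline\Psi$. The rescaled form of the second is $4\pi\ii T\msf q_T=\int w\,\partial_\xi(\Psi^2)$.
\end{proof}

\subsection{The model problem: asymptotics}\hfill

\begin{prop}\label{prop:vague}
If $\Lambda_n\to\Lambda$ vaguely in $\overline{\mcal A}_M$, then $\msf L_n(\cdot,\cdot\mid\Lambda_n)\to\msf L_\infty(\cdot,\cdot\mid\Lambda)$ uniformly on compacts.
\end{prop}

\begin{proof}
Fix $u\in L^2(\R)$ and $R>M$. Let $\chi:\R\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[-R,R]$. If $\lambda_n$ denotes the density of $\Lambda_n$ outside $[-M,M]$, then
\[
\mcal T_n(\Lambda_n)u=(1-\Pi_n)u+\int\chi(\xi)\,\Pi_nu(\xi)\,\msf S_{n,\xi}\,\dd\Lambda_n(\xi)+\Pi_n\big((1-\chi)\lambda_n\Pi_nu\big).
\]
By Lemma~\ref{lem:strong}, the integrand in the middle term converges uniformly to a continuous, compactly supported, $L^2$-valued function of $\xi$. Hence the first two terms converge in norm to their counterparts for $\mcal T_\infty(\Lambda)u$. The norm of the last term is at most $M\|1_{|\zeta|>R}\Pi_nu\|$. This tends to $M\|1_{|\zeta|>R}\Pi_\infty u\|$, which also bounds the last term for $\mcal T_\infty(\Lambda)u$ and is small for large $R$.

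Thus $\mcal T_n(\Lambda_n)\to\mcal T_\infty(\Lambda)$ strongly. The inverses are uniformly bounded by Lemma~\ref{lem:coercive}, so they converge strongly too, and uniformly on compact subsets of $L^2(\R)$. The claim follows from \eqref{eq:LT} and Lemma~\ref{lem:strong}.
\end{proof}

\begin{prop}\label{prop:injective}
For $\Lambda,\Lambda'\in\overline{\mcal A}_M$, the kernels $\msf L_\infty(\cdot,\cdot\mid\Lambda)$ and $\msf L_\infty(\cdot,\cdot\mid\Lambda')$ coincide if and only if $\wh\Lambda=\wh{\Lambda'}$ on $(-2,2)$.
\end{prop}

\begin{proof}
A reproducing kernel and its inner product determine each other. So the kernels coincide exactly when $\int uv\,\dd(\Lambda-\Lambda')=0$ for all $u,v\in\mcal H_\infty$. By density, this says that the distribution $\wh\Lambda-\wh{\Lambda'}$ annihilates $f*g$ for all $f,g\in C_c^\infty(-1,1)$. That is certainly true if the distribution vanishes on $(-2,2)$. Conversely, letting $g$ approach the point mass at $t\in(-1,1)$ shows that it vanishes on $(t-1,t+1)$, and these intervals cover $(-2,2)$.
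\end{proof}

\section{Asymptotic analysis of the ground OPs}\label{sec:ground}

In this section Assumption~\ref{as:V} is in force. We study the vector $\mb F\deff\sqrt{\pi\gamma_n}\,(\psi_n,\psi_{n-1})^T$, in terms of which the Christoffel-Darboux formula reads
\begin{equation}\label{eq:CD}
\msf K_n(x,y)=\frac{\det(\mb F(x),\mb F(y))}{\pi(x-y)}.
\end{equation}
We work on an interval $I=[-\delta,\delta]$ near which $V$ is smooth and $\phi_V$ is continuous and positive. On $I$ we have $\det(\mb F',\mb F)(x)=\pi\msf K_n(x,x)>0$.

\subsection{The equilibrium measure and a priori bounds}\hfill

Recall that $\mu_V$ minimizes $\iint\log|x-y|^{-1}\dd\mu(x)\dd\mu(y)+\int V\dd\mu$ over probability measures on $\R$. We need one classical fact about it. For continuous $V$ with $V(x)/\log|x|\to+\infty$, the normalized zero counting measure of the $n$-th OP for $\ee^{-nV}$ converges weakly to $\mu_V$; see \cite[Chapters III and VII]{SaffTotik} and \cite[Chapter 6]{Deift}. We also need a crude restricted range inequality.

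\begin{lemma}\label{lem:range}
There is $B>\delta$ such that, for all $n\geq1$ and all real polynomials $P$ of degree at most $n+1$,
\[
\int_{|x|\geq B}(1+x^2)P^2\omega_n\,\dd x\leq\ee^{-n}\int P^2\omega_n\,\dd x.
\]
In particular $\|x\psi_n\|$ is bounded, and so are $\gamma_n=\jb{x\psi_n,\psi_{n-1}}$ and $\beta_n=\jb{x\psi_n,\psi_n}$.
\end{lemma}

\begin{proof}
Expand $P$ in Legendre polynomials and use that $V$ is bounded on $[-1,1]$. For $|x|\geq1$ this gives $P(x)^2\leq(C|x|)^{2n+2}\int_{-1}^1P^2\leq(C'|x|)^{4n}\int P^2\omega_n$. For large $|x|$ we have $\omega_n(x)\leq|x|^{-10n}$. The claim follows by integrating, if $B$ is large enough.
\end{proof}

\subsection{First step: a local differential system}\hfill

The usual ladder relations involve $V'$ on the whole line, where we have no such derivative. The next inequality takes the place of integration by parts away from the origin.

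\begin{lemma}\label{lem:weakmarkov}
Let $f\in C^1(\R)$ be bounded with bounded derivative, and let $j,k\in\{n-1,n\}$. Then
\[
\gamma_n\Big|\int f\,p_j'\,p_k\,\omega_n\,\dd y\Big|\leq n\big(\gamma_n\|f'\|_\infty+\|f\|_\infty\big).
\]
\end{lemma}

\begin{proof}
We have $p_j'(y)=\sum_ip_j(y)/(y-x_i)$, where the zeros $x_i$ of $p_j$ are real. The $i$-th term contributes
\[
\int\frac{f(y)-f(x_i)}{y-x_i}\,p_jp_k\,\omega_n\,\dd y+f(x_i)\int\frac{p_j(y)}{y-x_i}\,p_k\,\omega_n\,\dd y.
\]
The first integral is at most $\|f'\|_\infty$ in modulus. By orthogonality, the second equals $h_n/h_{n-1}=1/\gamma_n$ if $(j,k)=(n,n-1)$, and it vanishes otherwise.
\end{proof}

\begin{prop}\label{prop:ODE}
On $I$ we have $\mb F'=n\mb A_n\mb F$, where $\mb A_n$ is a real traceless matrix and $\mb A_n=\Boh_\infty(1)$.
\end{prop}

\begin{proof}
Let $k(x,y)\deff\sum_{i<n}p_i(x)p_i(y)$ and $j\in\{n-1,n\}$. The kernel $k$ reproduces $p_j'$, and $\partial_yk(x,\cdot)$ is orthogonal to $p_j$. Therefore
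\begin{equation}\label{eq:ladder}
p_j'(x)-\delta_{j,n-1}\,nV'(x)p_j(x)=\int\big(\partial_y-nV'(x)\big)\big[k(x,y)p_j(y)\big]\,\omega_n(y)\,\dd y.
\end{equation}
Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $I$ and supported in an open set where $V$ is smooth. For $x\in I$ and a polynomial $P$, put $f_x(y)\deff(1-\chi(y))/(x-y)$ and
\[
\mcal D_x[P]\deff\gamma_n\int\chi(y)\frac{V'(y)-V'(x)}{x-y}P\,\omega_n\,\dd y+\frac{\gamma_n}n\int\big(\partial_y-nV'(x)\big)[f_xP]\,\omega_n\,\dd y.
\]
Insert $1=\chi(y)+(1-\chi(y))$ inside the square bracket in \eqref{eq:ladder}, and integrate the first part by parts. By the Christoffel-Darboux formula for $k$, the right-hand side of \eqref{eq:ladder} becomes
\[
n\big(p_n(x)\mcal D_x[p_{n-1}p_j]-p_{n-1}(x)\mcal D_x[p_np_j]\big).
\]
After multiplication by $\sqrt{\omega_n(x)}$ we obtain the system, with
\[
\mb A_n(x)=\begin{pmatrix}\mcal D_x[p_np_{n-1}]-\frac12V'(x)&-\mcal D_x[p_n^2]\\[2pt]\mcal D_x[p_{n-1}^2]&\frac12V'(x)-\mcal D_x[p_np_{n-1}]\end{pmatrix}.
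\]
The divided difference of $V'$ is smooth on $I\times\supp\chi$. For each $m$, the functions $\partial_x^mf_x$ and $\partial_y\partial_x^mf_x$ are bounded on $I\times\R$. The bounds on $\mb A_n$ now follow from $\int|p_jp_k|\omega_n\leq1$, from Lemma~\ref{lem:weakmarkov}, and from the boundedness of $\gamma_n$.
\end{proof}

\subsection{Second step: counting zeros}\hfill

We identify the eigenvalues of $\mb A_n$ by comparing the rotation of $\mb F$ with the number of zeros of $p_n$.

\begin{prop}\label{prop:elliptic}
We have $\det\mb A_n\to\pi^2\phi_V^2$ uniformly on $I$. For large $n$, $\mb A_n=\mb J\mb B_0$, where $\mb B_0$ is symmetric and $\mb B_0\geq c\,\mb I$ on $I$.
\end{prop}

\begin{proof}
Write $\mb F=|\mb F|(\sin\theta,\cos\theta)^T$ with $\theta$ continuous. Then $\theta'=\det(\mb F',\mb F)/|\mb F|^2$ lies in $(0,Cn]$. The number of zeros of $p_n$ in an interval $E\subset I$ therefore differs by at most $1$ from $\pi^{-1}\int_E\theta'$. It follows that $n^{-1}\int_E\theta'\to\pi\mu_V(E)$.

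Put $\rho(\mb A)\deff\sqrt{\max(\det\mb A,0)}$, and consider a nonzero solution of $\mb G'=\mb A\mb G$ with $\mb A$ constant, real and traceless. Over a time $\ell$, the change in its argument has modulus within $\pi$ of $\ell\rho(\mb A)$. Indeed, if $\det\mb A>0$, the argument is monotone and changes by $\pm\pi$ in time $\pi/\rho(\mb A)$. If $\det\mb A\leq0$, there is an invariant line, which solutions cannot cross.

Fix $\ell$. On $[x,x+\ell/n]\subset I$ we have $\mb A_n=\mb A_n(x)+\Boh(\ell/n)$. By Gronwall's inequality, the increment of $\theta$ over this interval is within $\pi+o(1)$ of $\ell\rho(\mb A_n(x))$, uniformly in $x$. The functions $\rho(\mb A_n)$ are bounded and equicontinuous, so summing over consecutive intervals gives
\[
\limsup_{n\to\infty}\Big|\frac1n\int_E\theta'\,\dd x-\int_E\rho(\mb A_n)\,\dd x\Big|\leq\frac{\pi|E|}\ell.
\]
Since $\ell$ is arbitrary, $\int_E\rho(\mb A_n)\to\pi\int_E\phi_V$ for every $E$. By equicontinuity, $\rho(\mb A_n)\to\pi\phi_V>0$ uniformly on $I$.

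The matrix $\mb B_0\deff-\mb J\mb A_n$ is symmetric and bounded, and $\det\mb B_0=\det\mb A_n\geq c$. It is positive rather than negative definite because $n\mb F^T\mb B_0\mb F=\det(\mb F',\mb F)>0$.
\end{proof}

\subsection{Third step: strong asymptotics near the origin}\hfill

\begin{prop}\label{prop:WKB}
We have $c_n/n\to\pi\phi_V(0)$. For every $N\geq2$ there are functions $\mb u_n:I\to\C^2$ and $\varphi_n:I\to\R$, both $\Boh_\infty(1)$, with
\[
\det(\re\mb u_n,\im\mb u_n)\equiv1,\qquad\varphi_n(0)=0,\qquad\varphi_n'(0)=1,
\]
such that
\begin{equation}\label{eq:WKB}
\mb F=\re\big(\mb u_n\ee^{\ii c_n\varphi_n}\big)+\Boh(n^{-N})\quad\text{in }C^1(I).
\end{equation}
\end{prop}

\begin{proof}
\emph{Reduction to a rotation.} Start from $\mb G_0=\mb F$. Suppose that $\mb G_k'=n\mb J\mb B_k\mb G_k$, where $\mb B_k=\Boh_\infty(1)$ is symmetric and $\mb B_k\geq c\,\mb I$. Set
\[
\rho_k\deff\sqrt{\det\mb B_k},\qquad\mb E_k\deff(\mb B_k/\rho_k)^{-1/2},\qquad\mb G_{k+1}\deff\mb E_k^{-1}\mb G_k.
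\]
The matrix $\mb E_k$ is symmetric with determinant $1$. Hence $\mb E_k^{-1}\mb J=\mb J\mb E_k$, and $\mb E_k^{-1}\mb E_k'$ is traceless. So $\mb G_{k+1}$ solves a system of the same type, with
\[
\mb B_{k+1}=\rho_k\mb I+n^{-1}\mb J\mb E_k^{-1}\mb E_k'.
\]
By induction, $\mb B_{k+1}-\rho_k\mb I$, $\mb E_{k+1}-\mb I$ and $\rho_{k+1}-\rho_k$ are all $\Boh_\infty(n^{-k-1})$.

Take $m=N+2$ and put
\[
\Theta(x)\deff n\int_0^x\rho_m,\qquad\mb E\deff\mb E_0\cdots\mb E_m,\qquad\mb G\deff\ee^{-\Theta\mb J}\mb G_{m+1}.
\]
Then $|\mb G'|\leq Cn^{-m}|\mb G|$. Write $\mb G(0)=r\mb v$ with $r>0$ and $|\mb v|=1$, and let $\mb u\deff\mb E(\mb v-\ii\mb J\mb v)$. Then $\mb u=\Boh_\infty(1)$, $\det(\re\mb u,\im\mb u)=1$, and
\begin{equation}\label{eq:WKBr}
\mb F=r\big[\re(\mb u\ee^{\ii\Theta})+\Boh(n^{1-m})\big]\quad\text{in }C^1(I).
\end{equation}
It remains to find the amplitude $r$, which the differential system does not determine.

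\emph{Rough bounds on $r$.} On $I$ we have $cr\leq|\mb F|\leq Cr$. Since $\int|\mb F|^2=2\pi\gamma_n\leq C$, it follows that $r\leq C$. Next, $\pi\msf K_n(0,0)=n(\mb F^T\mb B_0\mb F)(0)\geq cnr^2$. By \eqref{eq:CD}, $|\msf K_n(0,y)|\leq Cr^2\min(n,|y|^{-1})$ on $I$, and $|\msf K_n(0,y)|\leq Cr|\mb F(y)|$ outside $I$. Thus
\[
cnr^2\leq\msf K_n(0,0)=\int\msf K_n(0,y)^2\,\dd y\leq Cnr^4+Cr^2,
\]
and $r\geq c$ for large $n$.

\emph{The value of $r$.} Fix a real function $0\neq f\in C_c^\infty(-\delta,\delta)$, and let $H$ be the Hilbert transform, as in Appendix~\ref{app:hilbert}. By \eqref{eq:WKBr} and Lemma~\ref{lem:hilbert},
\[
H(f\mb F)=rf\im(\mb u\ee^{\ii\Theta})+\Boh(n^{1-m})\quad\text{uniformly on }\R.
\]
Using \eqref{eq:CD} and \eqref{eq:WKBr} once more, we find for all $x\in\R$ that
\[
(\msf K_nf)(x)=\det\big(\mb F(x),H(f\mb F)(x)\big)=r^2f(x)+\Boh\big(n^{1-m}(|\mb F(x)|+|f(x)|)\big).
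\]
So $\|\msf K_nf-r^2f\|=\Boh(n^{1-m})$. But $\msf K_n$ is an orthogonal projection, so $r^2$ is within $\Boh(n^{1-m})$ of $\{0,1\}$. As $r\geq c$, we conclude that $r=1+\Boh(n^{1-m})$.

\emph{Conclusion.} We now have $\mb F=\re(\mb u\ee^{\ii\Theta})+\Boh(n^{-N})$ in $C^1(I)$. This gives $\pi\msf K_n(0,0)=\det(\mb F',\mb F)(0)=\Theta'(0)+\Boh(1)$. Hence $t_n\deff c_n-\Theta'(0)$ is bounded, and $c_n/n\to\pi\phi_V(0)$ by Proposition~\ref{prop:elliptic}. To finish, take $\varphi_n(x)\deff(\Theta(x)+t_nx)/c_n$ and $\mb u_n(x)\deff\mb u(x)\ee^{-\ii t_nx}$.
\end{proof}

From now on $N=2$. We define the bounded sequences
\begin{equation}\label{eq:constants}
\msf d_n\deff\tfrac12\det(\mb u_n',\overline{\mb u_n})(0),\qquad\msf z_n\deff\tfrac12\det(\mb u_n',\mb u_n)(0),\qquad\tau_n\deff\tfrac12\varphi_n''(0).
\end{equation}
Differentiating $\det(\mb u_n,\overline{\mb u_n})\equiv-2\ii$ shows that $\msf d_n$ is real.

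\begin{prop}\label{prop:groundkernel}
Let $\varrho\deff\jb\zeta\jb\xi$. Uniformly for $|\zeta|,|\xi|\leq\delta c_n$, we have $\msf S_n=\Boh(1)$, $\msf S_n-\msf S_\infty=\Boh(\varrho/n)$ and
\begin{equation}\label{eq:groundkernel}
\msf S_n-\msf S_\infty=\frac1{\pi c_n}\re\Big[\big(\msf d_n+\tau_n(\zeta+\xi)\big)\ee^{\ii(\zeta-\xi)}+\msf z_n\ee^{\ii(\zeta+\xi)}\Big]+\Boh\Big(\frac{\varrho^3}{n^2}\Big).
\end{equation}
In particular, Assumption~\ref{as:sine} holds.
\end{prop}

\begin{proof}
Let $x=\zeta/c_n$, $y=\xi/c_n$, $s=c_n\varphi_n(x)$ and $t=c_n\varphi_n(y)$. Write \eqref{eq:CD} as $\pi\msf K_n(x,y)=\det\big(\frac{\mb F(x)-\mb F(y)}{x-y},\mb F(y)\big)$. This shows that the error in \eqref{eq:WKB} contributes $\Boh(n^{-2})$ to $\msf S_n$. For the main term of \eqref{eq:WKB}, the determinant in \eqref{eq:CD} equals
\[
\tfrac12\re\Big[\det\big(\mb u_n(x),\overline{\mb u_n(y)}\big)\ee^{\ii(s-t)}+\det\big(\mb u_n(x),\mb u_n(y)\big)\ee^{\ii(s+t)}\Big].
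\]
Substituting $\mb u_n(x)=\mb u_n(y)+(x-y)\big(\mb u_n'(0)+\Boh(|x|+|y|)\big)$, we get
\[
\pi\msf S_n(\zeta,\xi)=\frac{\sin(s-t)}{\zeta-\xi}+\frac1{c_n}\re\big[\msf d_n\ee^{\ii(s-t)}+\msf z_n\ee^{\ii(s+t)}\big]+\Boh\Big(\frac{1+|\zeta|+|\xi|}{n^2}\Big).
\]
Here $s=\zeta+\Boh(\zeta^2/n)$ and $t=\xi+\Boh(\xi^2/n)$. Also $s-t=(1+\epsilon)(\zeta-\xi)$, where $\epsilon=\Boh(|x|+|y|)$ and, more precisely, $\epsilon=\tau_n(x+y)+\Boh(x^2+y^2)$. For real $d$, the quotient $(\sin((1+\epsilon)d)-\sin d)/d$ is at most $|\epsilon|$ in modulus and equals $\epsilon\cos d+\Boh(\epsilon^2|d|)$. All three claims follow by taking $d=\zeta-\xi$.
\end{proof}

\subsection{The one-cut regular case}\label{sec:onecut}\hfill

For the explicit constants we quote the bulk asymptotics of Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ}, see also \cite[Chapter 7]{Deift}. In the one-cut regular case they read as follows. We have $\gamma_n=\frac{b-a}4+\Boh(n^{-1})$, $\beta_n=\frac{a+b}2+\Boh(n^{-1})$ and, for $x$ near $0$,
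\begin{equation}\label{eq:DKMVZ}
\mb F(x)=\frac{\mb R_n(x)}{\sqrt{\sin\vartheta(x)}}\begin{pmatrix}\cos\big(n\pi\mu_V([x,b])+\frac12\vartheta(x)-\frac\pi4\big)\\[2pt]\cos\big(n\pi\mu_V([x,b])-\frac12\vartheta(x)-\frac\pi4\big)\end{pmatrix}.
\end{equation}
Up to constant diagonal factors, $\mb R_n$ is the solution of their final small norm problem. It is analytic in a fixed disk around $0$, real on the real axis, and satisfies $\det\mb R_n=1$ and $\mb R_n=\mb I+\Boh(n^{-1})$ in that disk.

After shrinking $\delta$, this is \eqref{eq:WKB} without error term, with $c_n=\pi n\phi_V(0)$, $\varphi_n(x)=\phi_V(0)^{-1}\int_0^x\phi_V$ and $\mb u_n=\mb R_n(u_1,u_2)^T$, where
\[
u_1=\frac{\ee^{-\ii(n\kappa-\pi/4+\vartheta/2)}}{\sqrt{\sin\vartheta}},\qquad u_2=\frac{\ee^{-\ii(n\kappa-\pi/4-\vartheta/2)}}{\sqrt{\sin\vartheta}}.
\]
In particular this $c_n$ equals $\pi\msf K_n(0,0)+\Boh(1)$, as Assumption~\ref{as:V} requires. We record that
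\begin{equation}\label{eq:uproducts}
u_2=\ee^{\ii\vartheta}u_1,\qquad|u_1|^2=\frac1{\sin\vartheta},\qquad u_1u_2=\frac{\ii\,\ee^{-2\ii n\kappa}}{\sin\vartheta}.
\end{equation}
The factor $\mb R_n$ changes $\msf d_n$ and $\msf z_n$ by $\Boh(n^{-1})$. Apart from that error, \eqref{eq:constants} gives
\[
2\msf z_n=-\ii\vartheta'u_1u_2=\frac{\vartheta'}{\sin\vartheta}\,\ee^{-2\ii n\kappa},\qquad
2\msf d_n=\frac{\nu\,\ee^{-\ii\vartheta}-\overline\nu\,\ee^{\ii\vartheta}}{\sin\vartheta},\qquad\nu\deff\frac{u_1'}{u_1}=\overline{\Big(\frac{u_2'}{u_2}\Big)},
\]
all evaluated at $0$. The expression for $2\msf d_n$ is purely imaginary and also real, so it vanishes. Since $\vartheta'(0)=-1/\sqrt{-ab}$ and $\sin\vartheta(0)=2\sqrt{-ab}/(b-a)$, the constants \eqref{eq:constants} agree with \eqref{eq:onecutconst} up to $\Boh(n^{-1})$.

\section{Consequences of the asymptotic analysis}\label{sec:consequences}

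\subsection{Universality of the kernel: proof of Theorem~\ref{thm:universality}}\hfill

Let $\lambda_n\in\mcal A_M$ be arbitrary. Every subsequence has a further subsequence along which $\lambda_n\dd\zeta$ converges vaguely to some $\Lambda\in\overline{\mcal A}_M$. Apply Proposition~\ref{prop:vague} along it, once to the OP ensemble and once to the constant sequence $\mcal H_n=\mcal H_\infty$. We find that both $\msf L_n(\cdot,\cdot\mid\lambda_n)$ and $\msf L_\infty(\cdot,\cdot\mid\lambda_n)$ tend to $\msf L_\infty(\cdot,\cdot\mid\Lambda)$. Their difference therefore tends to $0$ along the full sequence, which proves (i).

The same argument shows that $\msf L_n(\cdot,\cdot\mid\lambda_n)\to\msf L_\infty(\cdot,\cdot\mid\lambda)$ if and only if every vague limit point $\Lambda$ has the same kernel $\msf L_\infty$ as $\lambda$. By Proposition~\ref{prop:injective}, this means that $\wh\Lambda=\wh\lambda$ on $(-2,2)$ for every limit point. In $\overline{\mcal A}_M$, vague convergence implies convergence as tempered distributions, because the densities are bounded outside $[-M,M]$. So the last condition is equivalent to $\wh\lambda_n\to\wh\lambda$ on $(-2,2)$. This proves (ii). \qed

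\subsection{The first correction: proof of Theorem~\ref{thm:rate}}\hfill

The first two claims are in Propositions~\ref{prop:WKB} and \ref{prop:groundkernel}. For the expansion we first cut off the symbol. With Corollary~\ref{cor:fermi} in mind, we do this for every symbol satisfying
\begin{equation}\label{eq:weaklocal}
\lambda\in\mcal A_M,\qquad|1-\lambda(\zeta)|\leq M|\zeta|^{-5}\quad\text{for }M<|\zeta|\leq Bc_n,
\end{equation}
where $B$ is as in Lemma~\ref{lem:range}. Let $\lambda^\circ\in\mcal A_M^0$ be equal to $\lambda$ for $|\zeta|\leq\delta c_n$ and to $1$ elsewhere. Put $\wt\psi_j(\zeta)\deff c_n^{-1/2}\psi_j(\zeta/c_n)$. The difference $\lambda-\lambda^\circ$ is $\Boh(n^{-5})$ for $|\zeta|\leq Bc_n$ and is bounded elsewhere, so Lemma~\ref{lem:range} gives
\begin{equation}\label{eq:cutform}
\int|\lambda-\lambda^\circ|\,|uv|\,\dd\zeta\leq Cn^{-5}\|u\|\,\|v\|\qquad\text{for }u,v\in\operatorname{span}(\wt\psi_0,\dots,\wt\psi_{n+1}).
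\end{equation}
By \eqref{eq:twosymbols} and \eqref{eq:Lbound}, it follows that on compacts
\begin{equation}\label{eq:cutkernel}
\msf L_n(\zeta,\xi\mid\lambda)=\msf L_n(\zeta,\xi\mid\lambda^\circ)+\Boh(n^{-5}).
\end{equation}
If $\lambda\in\mcal A_M^0$, then also $\|\lambda-\lambda^\circ\|_{L^1}=\Boh(n^{-4})$. In view of \eqref{eq:lipschitz}, it is enough to prove \eqref{eq:rate} when $w$ vanishes for $|\zeta|>\delta c_n$.

We assume this, and consider all kernels on the square $|\zeta|,|\xi|\leq\delta c_n$. There $\msf L_n$ and $\msf L_\infty$ are bounded, by \eqref{eq:Lbound} and Proposition~\ref{prop:groundkernel}. From \eqref{eq:resolvent} we get the exact identity
\begin{equation}\label{eq:exactdiff}
\msf L_n-\msf L_\infty=(1+\msf L_nw)(\msf S_n-\msf S_\infty)(1+w\msf L_\infty).
\end{equation}
Since $\int\jb\zeta^3|w|\leq C$ and $\msf S_n-\msf S_\infty=\Boh(\jb\zeta\jb\xi/n)$, this yields
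\begin{equation}\label{eq:firstorder}
(\msf L_n-\msf L_\infty)(\zeta,\xi)=\Boh\big(\jb\zeta\jb\xi/n\big).
\end{equation}
Hence replacing $\msf L_n$ by $\msf L_\infty$ on the right of \eqref{eq:exactdiff} costs $\Boh(n^{-2})$ on compacts. Now insert \eqref{eq:groundkernel}. Its error term also contributes $\Boh(n^{-2})$, by the bound on the third moment of $w$.

The main term of \eqref{eq:groundkernel} is a sum of products of a function of $\zeta$ and a function of $\xi$. The real operator $1+\msf L_\infty w$ acts on each factor, sending $e$ to $\Phi$ and $\zeta e$ to $\Phi_1$. Thus $\pi c_n(\msf L_n-\msf L_\infty)$ equals
\[
\re\Big[\msf d_n\Phi(\zeta)\overline{\Phi(\xi)}+\tau_n\big(\Phi_1(\zeta)\overline{\Phi(\xi)}+\Phi(\zeta)\overline{\Phi_1(\xi)}\big)+\msf z_n\Phi(\zeta)\Phi(\xi)\Big]+\Boh(n^{-1}).
\]
When we substitute \eqref{eq:Phi1}, the two terms with $\msf p$ cancel. The two terms with $\msf q$ have the same real part, namely $\tau_n\re\big(\ii\overline{\msf q}\,\Phi(\zeta)\Phi(\xi)\big)$. This gives \eqref{eq:rate}. The values \eqref{eq:onecutconst} were obtained in Section~\ref{sec:onecut} up to $\Boh(n^{-1})$, which is absorbed by the error term. \qed

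\subsection{The recurrence coefficients: proof of Theorem~\ref{thm:recurrence}}\hfill

We begin with identities for finite $n$. Let $\mcal R\deff1+\msf L_nw$, and introduce the symmetric bilinear form
\begin{equation}\label{eq:form}
\mcal W_n(u,v)\deff\int w\,u\,\mcal Rv\,\dd\zeta=\int wuv\,\dd\zeta+\big\langle\mcal T_n(\lambda)^{-1}\msf S_nwu,\msf S_nwv\big\rangle.
\end{equation}
For $n=\infty$, definition \eqref{eq:Phi} says that $\mcal W_\infty(e,e)=2\pi\msf q$ and $\mcal W_\infty(\overline e,e)=2\pi\msf p$. With $x=\zeta/c_n$, put
\[
W_{j,k}\deff\mcal W_n(\wt\psi_j,\wt\psi_k),\qquad X\deff\mcal W_n(x\wt\psi_n,\wt\psi_n).
\]

\begin{lemma}\label{lem:exact}
For admissible $\lambda$ and large $n$,
\[
\gamma_n(\lambda)^2=\gamma_n^2(1-W_{n,n})(1+W_{n-1,n-1}),\qquad
\beta_n(\lambda)=\gamma_nW_{n,n-1}+\frac{\beta_n+\gamma_nW_{n,n-1}-X}{1-W_{n,n}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:resolvent} we have $\mcal R=1+\msf S_nw\mcal R$. Therefore
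\[
\mcal R\wt\psi_k=\wt\psi_k+\sum_{j<n}W_{j,k}\wt\psi_j,\qquad\text{and}\qquad\int\lambda\,\wt\psi_j\,\mcal R\wt\psi_k\,\dd\zeta=\delta_{jk}\quad\text{for }j<n.
\]
So $f\deff\mcal R\wt\psi_n$ and $g\deff\mcal R\wt\psi_{n-1}$ are $\sqrt{\omega_n(x)/c_n}$ times multiples of the deformed OPs of degrees $n$ and $n-1$. The leading coefficients of these multiples are $h_n$ and $(1+W_{n-1,n-1})h_{n-1}$, and
\[
\int\lambda f^2=\int\lambda f\wt\psi_n=1-W_{n,n},\qquad\int\lambda g^2=1+W_{n-1,n-1}.
\]
Hence $h_n(\lambda)^2=h_n^2/(1-W_{n,n})$ and $h_{n-1}(\lambda)^2=h_{n-1}^2(1+W_{n-1,n-1})$. The first formula follows from $\gamma_n=h_{n-1}/h_n$.

For the second, note that $xf-x\wt\psi_n-\gamma_nW_{n,n-1}\wt\psi_n$ lies in $\mcal H_n$, and so it is orthogonal to $f$ in $L^2(\lambda\,\dd\zeta)$. Also $\int\lambda fx\wt\psi_n=\int fx\wt\psi_n-X=\beta_n+\gamma_nW_{n,n-1}-X$. Now use $\beta_n(\lambda)=\int\lambda xf^2\big/\int\lambda f^2$.
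\end{proof}

Next we express $\wt\psi_n$ and $\wt\psi_{n-1}$ through the ground kernel. By \eqref{eq:CD},
\[
\Delta_n(\zeta,\xi)\deff\pi(\zeta-\xi)\msf S_n(\zeta,\xi)=\det\big(\mb F(\zeta/c_n),\mb F(\xi/c_n)\big),
\]
and $\Delta_n(\pi/2,0)\to1$. Expanding $\mb F(\zeta/c_n)$ in the basis $\mb F(0)$, $\mb F(\pi/(2c_n))$ by Cramer's rule, we obtain for $j\in\{n-1,n\}$
\[
\sqrt{c_n}\,\wt\psi_j=\re(\alpha_je_n),\qquad e_n(\zeta)\deff\frac{\Delta_n(\pi/2,\zeta)+\ii\Delta_n(\zeta,0)}{\Delta_n(\pi/2,0)}.
\]
Consequently,
\begin{equation}\label{eq:Wjk}
\begin{aligned}
c_nW_{j,k}&=\tfrac12\re\big[\alpha_j\alpha_k\mcal W_n(e_n,e_n)+\overline{\alpha_j}\alpha_k\mcal W_n(\overline{e_n},e_n)\big],\\
c_n^2X&=\mcal W_n\big(\re(\alpha_n\zeta e_n),\re(\alpha_ne_n)\big).
\end{aligned}
\end{equation}

\emph{The result under Assumption~\ref{as:sine}.} We have $e_n\to e$ uniformly on compacts, and
\[
\|\jb\zeta^{-1}e_n\|\leq C\big(\|\msf S_{n,0}\|+\|\msf S_{n,\pi/2}\|\big)\leq C.
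\]
Let $\|u\|_*\deff\sup_{[-M,M]}|u|+\|\jb\zeta^{-2}u\|$. For $\lambda\in\mcal A_M^0$, formula \eqref{eq:form} and Lemma~\ref{lem:coercive} give $|\mcal W_n(u,v)|\leq C\|u\|_*\|v\|_*$, also for $n=\infty$. The norms $\|e_n\|_*$ and $\|\zeta e_n\|_*$ are bounded, so $X=\Boh(c_n^{-2})$ when $\alpha_n$ is bounded.

For $R>M$, the parts of $e_n$ and $e$ outside $[-R,R]$ have norm $\|\cdot\|_*$ of order $\Boh(R^{-1})$. On $[-R,R]$ we have $e_n\to e$ and $\msf L_n-\msf L_\infty\to0$ uniformly, by Theorem~\ref{thm:universality}. Letting $n\to\infty$ and then $R\to\infty$, we find
\begin{equation}\label{eq:pqlimit}
\mcal W_n(e_n,e_n)=2\pi\msf q+o(1),\qquad\mcal W_n(\overline{e_n},e_n)=2\pi\msf p+o(1).
\end{equation}
Thus $c_nW_{j,k}=\msf W_{j,k}+o(1)$ by \eqref{eq:Wjk}. Lemma~\ref{lem:exact} now gives \eqref{eq:recurrence} with errors $o(c_n^{-1})$.

\emph{The result under Assumption~\ref{as:V}.} The sequences $\gamma_n$ and $\beta_n$ are bounded by Lemma~\ref{lem:range}. By \eqref{eq:WKB}, $2\pi\gamma_n\geq\int_I|\mb F|^2\geq c$ and
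\begin{equation}\label{eq:alphau}
\sqrt{\pi\gamma_n}\,(\alpha_n,\alpha_{n-1})^T=\mb u_n(0)+\Boh(n^{-1}).
\end{equation}
So $\alpha_n$ and $\alpha_{n-1}$ are bounded, and the previous step applies.

Suppose first that $w$ vanishes for $|\zeta|>\delta c_n$. On its support, Proposition~\ref{prop:groundkernel} gives $e_n=\Boh(\jb\zeta)$ and $e_n-e=\Boh(\jb\zeta^2/n)$. Together with \eqref{eq:firstorder} and $\int\jb\zeta^3|w|\leq C$, this improves the errors in \eqref{eq:pqlimit} to $\Boh(n^{-1})$. Hence \eqref{eq:recurrence} holds for such symbols.

Now let $\lambda$ satisfy \eqref{eq:weaklocal}, and mark the quantities attached to $\lambda^\circ$ with a circle. From $\mcal R=1+\msf S_nw\mcal R$, its analogue for $\mcal R^\circ$, and the symmetry of $\msf S_n$,
\[
\mcal W_n(u,v)-\mcal W_n^\circ(u,v)=\int(\lambda^\circ-\lambda)(\mcal Ru)(\mcal R^\circ v)\,\dd\zeta.
\]
Take $u,v\in\{\wt\psi_{n-1},\wt\psi_n,x\wt\psi_n\}$. These functions are bounded in $L^2(\R)$ and uniformly on $[-M,M]$. So $\mcal Ru=u+\mcal T_n(\lambda)^{-1}\msf S_nwu$ is bounded in $L^2(\R)$, and so is $\mcal R^\circ v$. By \eqref{eq:cutform}, the cutoff changes $W_{j,k}$ and $X$ by $\Boh(n^{-5})$. Since $W_{j,k}^\circ$ and $X^\circ$ are $\Boh(n^{-1})$, Lemma~\ref{lem:exact} gives
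\begin{equation}\label{eq:cutrecurrence}
\gamma_n(\lambda)^2=\gamma_n(\lambda^\circ)^2+\Boh(n^{-5}),\qquad\beta_n(\lambda)=\beta_n(\lambda^\circ)+\Boh(n^{-5}).
\end{equation}
With \eqref{eq:lipschitz}, this proves \eqref{eq:recurrence} for all $\lambda\in\mcal A_M^0$.

\emph{The one-cut regular case.} We use \eqref{eq:alphau}, \eqref{eq:uproducts} and $\beta_n/\gamma_n=-2\cos\vartheta(0)+\Boh(n^{-1})$. With all functions evaluated at $0$, and up to errors $\Boh(n^{-1})$,
\begin{align*}
\gamma_n(\msf W_{n-1,n-1}-\msf W_{n,n})&=\re\big[\msf q(u_2^2-u_1^2)\big]+\msf p\,(|u_2|^2-|u_1|^2)=-2\re\big[\msf q\,\ee^{-2\ii n\kappa}\big],\\
2\gamma_n\msf W_{n,n-1}+\beta_n\msf W_{n,n}&=2\re\big[(\msf q\,u_1+\msf p\,\overline{u_1})(u_2-u_1\cos\vartheta)\big]=-2\re\big[\msf q\,\ee^{-2\ii n\kappa-\ii\vartheta}\big].
\end{align*}
The last step uses $u_2-u_1\cos\vartheta=\ii u_1\sin\vartheta$, which makes the term with $\msf p$ purely imaginary. This gives \eqref{eq:recurrenceonecut}. \qed

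\subsection{Fermi-type symbols: proof of Corollary~\ref{cor:fermi}}\label{sec:fermi}\hfill

We have $(1+\ee^{-\msf s})^{-1}\leq\lambda_n\leq1$ on $\R$, and $Q(x)\geq cx^2$ on $[-B,B]$. So for some fixed $M$ and all large $n$, the symbol $\lambda_n$ satisfies \eqref{eq:weaklocal} and $\lambda_\infty\in\mcal A_M^0$. By \eqref{eq:cutkernel} and \eqref{eq:cutrecurrence}, we may replace $\lambda_n$ by $\lambda_n^\circ$, to which Theorems~\ref{thm:rate} and \ref{thm:recurrence} apply.

Write $Q(x)=\msf t(x^2+\msf r x^3)+\Boh(x^4)$ on $I$. The first two derivatives of $t\mapsto(1+\ee^{-\msf s-t})^{-1}$ are $\Boh(\ee^{-t})$, so Taylor's formula gives
\begin{equation}\label{eq:fermitaylor}
\lambda_n^\circ=\lambda_\infty+\frac{\msf r}{2c_n}\zeta^2\lambda_\infty'+\Boh(n^{-2})\qquad\text{in }L^1(\R)\cap L^\infty(\R).
\end{equation}
Together with \eqref{eq:lipschitz}, this proves \eqref{eq:fermirate} and the claims on the recurrence coefficients.

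The symbol $\lambda_\infty$ is even, so its kernel satisfies $\msf L_\infty(-\zeta,-\xi)=\msf L_\infty(\zeta,\xi)$. It follows that $\Phi(-\zeta)=\overline{\Phi(\zeta)}$, and that $\Phi(0)$ and $\msf q$ are real. If $\Phi(0)$ were zero, \eqref{eq:CDinfty} would give $\msf L_\infty(\cdot,0)\equiv0$, whereas $\msf L_\infty(0,0)>0$ by \eqref{eq:LT}. By \eqref{eq:twosymbols}, \eqref{eq:lipschitz} and \eqref{eq:fermitaylor},
\[
\msf L_\infty(0,0\mid\lambda_n^\circ)-\msf L_\infty(0,0\mid\lambda_\infty)=-\frac{\msf r}{2c_n}\int\msf L_\infty(0,\eta\mid\lambda_\infty)^2\,\eta^2\lambda_\infty'(\eta)\,\dd\eta+\Boh(n^{-2}),
\]
and the integral vanishes because its integrand is odd. Formula \eqref{eq:sharp} now follows from \eqref{eq:rate} and \eqref{eq:onecutconst} at $\zeta=\xi=0$. Finally, $\limsup_n|\cos(2n\kappa)|=1$ for every real $\kappa$, so the error in \eqref{eq:fermirate} is not $o(n^{-1})$. \qed

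\medskip

We close with the identification used in Remark~\ref{rem:correction}. Under the hypotheses of \cite{CACSS}, their limiting kernel and ours are limits of the same sequence, so they agree. A function $\Phi(\zeta)\sim\ee^{\ii\zeta}$ is recovered from the expression $\Phi(\zeta)\Phi(-\xi)-\Phi(-\zeta)\Phi(\xi)$ by letting $\xi\to\infty$ along $2\pi\Z$ and along $\frac\pi2+2\pi\Z$. Hence their function $\msf\Phi(\xi)$ is our $\Phi(\msf T\xi\mid\lambda_\infty)$. Their definition of $\msf Q$ then reads $\msf T\msf Q=-\frac1{4\pi\ii}\int\Phi^2\lambda_\infty'\,\dd\zeta$, which equals $-\msf q$ by \eqref{eq:Phi1} and an integration by parts.

\appendix

\section{An oscillatory singular integral}\label{app:hilbert}

The Hilbert transform $Hv(x)\deff\frac1\pi\,\mathrm{p.v.}\!\int\frac{v(y)}{x-y}\,\dd y$ multiplies the Fourier transform $\wh v(t)=\int v(x)\ee^{-\ii tx}\dd x$ by $-\ii\operatorname{sign}t$.

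\begin{lemma}\label{lem:hilbert}
Let $I$ be a compact interval.
\begin{enumerate}[\rm(i)]
\item If $v\in C^1(\R)$ is supported in $I$, then $\|Hv\|_\infty\leq C\|v\|_{C^1}$.
\item Let $a_n\in C^\infty(\R)$ be supported in $I$, and let $\Theta_n:I\to\R$. Suppose that $a_n$ and $\Theta_n/n$ are $\Boh_\infty(1)$, and that $\Theta_n'\geq cn$. Then $v_n\deff a_n\ee^{\ii\Theta_n}$ satisfies $\|Hv_n+\ii v_n\|_\infty=\Boh(n^{-k})$ for every $k\geq1$. In particular, $H(\re v_n)=\im v_n+\Boh(n^{-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), subtract $v(x)$ from $v(y)$ in the region $|x-y|<1$. This gives $\pi|Hv(x)|\leq2\|v'\|_\infty+\|v\|_{L^1}$.

For (ii), let $t\leq0$. The phase $(\Theta_n(x)-tx)/(n+|t|)$ has bounded derivatives of every order, and its first derivative is bounded below, uniformly in $n$ and $t$. Integrating by parts $k+1$ times gives $|\wh v_n(t)|\leq C(n+|t|)^{-k-1}$. Therefore $|Hv_n+\ii v_n|\leq\frac1\pi\int_{-\infty}^0|\wh v_n(t)|\,\dd t=\Boh(n^{-k})$.
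\end{proof}

\end{document}
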